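\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\di}{\partial}
\newcommand{\Rd}{\dot{R}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sd}{sc.d.}
\DeclareMathOperator{\Sd}{Sc.d.}
\DeclareMathOperator{\dd}{dev.d.}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\LIM}{LIM}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\title{Anomalies and the Renormalization Freedom\\
on Configuration Spaces: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nikolov's theorem that the exact solutions of the
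cohomological equations for anomalies are produced by changes of the
renormalization maps. The proof extends one scalar functional and writes the
required counterterm by a single formula. We also correct the statement: its
symmetry axiom contradicts the other axioms, and for a completely general
algebra of propagators it needs a further condition, which we determine.
For rational, logarithmic and massive propagators this condition always holds.
We add short proofs of the two accompanying theorems, on de Rham duality and
on the scalar form of the cohomological equations.
\end{abstract}

\tableofcontents

\section{Introduction}

In the approach of Epstein and Glaser \cite{EG73}, to renormalize is to extend
distributions to coinciding arguments. Nikolov \cite{N07,N09a} organized the
Euclidean version of this procedure into linear maps acting on algebras of
Feynman amplitudes. These maps commute with polynomials but not with
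derivatives, and anomalies come from the latter fact. At each order the new
part of the commutator with a derivative is a \emph{primary renormalization
cocycle}. It solves cohomological equations whose right hand side is known
from lower orders. The main theorem of \cite{N09a} (Theorem~3.1 there,
restated as the main result in \cite{N09b}) says that adding an exact solution
to a cocycle gives the cocycle of another renormalization. The purpose of this
paper is to prove that theorem as directly as possible.

\subsection{Motivation and relation to earlier work}

The exact solution is given by an operator $Q$ on amplitudes, with values
supported at the origin. The proof in \cite{N09a} extends $Q$ to distributions
along the recursively defined renormalization map. It then adjusts the
extension three times: to preserve a filtration, to commute with the
coordinates, and to be invariant. The second adjustment solves a recursion
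for infinitely many functionals under an integrability condition
\cite[Lemma~2.7]{N09a}.

We extend only the coefficient of $\delta$ in $Q$, and we extend it to
distributions on the open configuration space. There renormalization acts as
the identity, so the recursion drops out. The new counterterm is given by
formula (\ref{counter}) and needs no adjustment. The observation that such an
operator is determined by its coefficient of $\delta$ is Nikolov's
\cite[Sects.~2.5, 3.2]{N09a}. The simplification comes from making the
extension at that level.

Two points in the printed statement have to be corrected.

\emph{The symmetry.} In \cite{N09a} the extension maps on $\R^N$,
$N=D(n-1)$, are required to commute with all of $O(N)$. This contradicts the
other axioms (Proposition~\ref{nogo}), so the theorem, read literally, is true
only because its hypotheses are never met. The axiom was meant to give
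permutation and rotation symmetry. We allow a group $K$ of such symmetries,
possibly trivial. The prescribed cocycle must then be $K$--covariant, as every
cocycle of a $K$--invariant renormalization is.

\emph{The algebra of propagators.} For the algebras named in \cite{N09a}, and
for all algebras with short distance expansions, we prove the theorem for an
arbitrary linear $Q$. (The original proof assumes that $Q$ commutes with
polynomials and preserves the filtration.) For a completely general algebra
the assertion is false (Remark~\ref{example}), and Theorem~\ref{main} gives
the exact condition for it.

Renormalization maps were developed further in \cite{NST14,D14,EHP25}, and
consistency conditions for anomalies in causal perturbation theory are studied
in \cite{BDFR22}. We know of no later proof of Nikolov's theorem.

The main proof is in Sect.~\ref{s31}. It uses only Sects.~\ref{s21} and
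\ref{s22}, and no result of \cite{N09a}. Sections \ref{s32} and \ref{s33}
treat Theorems 3.4 and 3.9 of that paper.

\medskip\noindent
\emph{Notations.}
For a finite set $S$ of positive integers, $E_S=(\R^D)^S/\R^D$ is the space of
configurations modulo translations, and $F_S\subset E_S$ is the open cone of
configurations of distinct points. Its complement is the \emph{large
diagonal}. The subscript $n$ stands for $S=\{1,\dots,n\}$, and $N=\dim E_S$.
We write $x^\xi$ for linear coordinates, $x^r$ and $\delta^{(r)}$ in
multiindex notation, and $\di_v$ for the derivative along a vector $v$.
The space of distributions supported at the origin is $\cD'_0$. Its elements
are determined by their values on polynomials. All spaces are real. For
rational amplitudes over a subfield of $\R$ nothing is lost, since linear maps
extend uniquely to the real algebra.

\section{Renormalization maps}

\subsection{Amplitudes and filtrations}\label{s21}

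The \emph{scaling degree} \cite{S71} of a distribution $u$ on an open cone is
\[
\sd u=\inf\{\lambda:\ \varepsilon^\lambda u(\varepsilon x)\to0
\text{ weakly as }\varepsilon\downarrow0\}.
\]
Restriction does not increase it, a derivative increases it by at most $1$,
and multiplication by a coordinate lowers it by at least $1$. A nonzero
element of $\cD'_0$ of order $m$ has scaling degree $N+m$. Let $\cT_S$ be the
space of distributions on $E_S\setminus\{0\}$ of finite scaling degree. We
call a distribution on $F_S$ \textbf{convergent} if it is the restriction of
some $u\in\cT_S$ with $\sd u<N$. The convergent distributions form a vector
space $\cC_S$.

For a smooth function $f$ on $\R^D\setminus\{0\}$, let $\Sd f$ be the infimum
of those $\lambda$ for which $\di^rf=O(|x|^{-\lambda-|r|})$ at $0$ for all
$r$. We fix an algebra $\cO$ of such functions with $\Sd f<\infty$, the
\emph{propagators}. It contains the polynomials and is stable under
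derivatives and under $x\mapsto-x$. The algebra $\cO_S$ of \emph{amplitudes}
is spanned by the \emph{monomials}
\[
G=\prod_{j<k}G_{jk}(x_j-x_k),\qquad j,k\in S,\quad G_{jk}\in\cO .
\]
The \emph{degree of divergence} $\dd G$ is the infimum, over all
representations of $G$ as a sum of monomials, of the largest value of
$\sum\Sd G_{jk}$ that occurs. A derivative increases it by at most $1$.

A smooth function $G$ is \emph{associate homogeneous} of degree $-d$ if some
power of $x\cdot\di+d$ annihilates it. Then
\begin{equation}\label{ah}
G(\varepsilon x)=\varepsilon^{-d}\sum_m\frac{(\log\varepsilon)^m}{m!}\,
\bigl((x\cdot\di+d)^mG\bigr)(x),
\end{equation}
a finite sum. In particular $\Sd G\le d$ if $G\in\cO$. We say that $\cO$
\textbf{admits scaling expansions} if every $f\in\cO$ is a finite sum of
associate homogeneous elements of $\cO$ plus a remainder whose $\Sd$ is as low
as we please. The algebras $\R[x,1/x^2]$ and $\R[x,1/x^2,\log x^2]$ of
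\cite{N09a} have this property with zero remainder. The algebra generated by
the coordinates, $|x|^{-1}$, $\log|x|$ and the derivatives of massive
propagators has it too.

\begin{Lemma}\label{split}
$(a)$ If $\cO$ admits scaling expansions and $\ell\in\R$, every $G\in\cO_S$
can be written as $G_++G_-$, where $\dd G_-<\ell$ and $G_+$ is a finite sum of
associate homogeneous amplitudes of degrees $\le-\ell$.

$(b)$ A finite sum of associate homogeneous amplitudes of degrees $\le-N$ is
convergent only if it is zero.
\end{Lemma}

\begin{proof}
$(a)$ Expand all factors of a monomial and multiply out. If the expansions are
long enough, the terms containing a remainder have $\dd<\ell$. Every other
term is associate homogeneous of some degree $-d$ and has $\dd\le d$. Put it
into $G_+$ if $d\ge\ell$, and into $G_-$ otherwise.

$(b)$ For such a sum $G$ and a test function $f$ on $F_S$, Eq.~(\ref{ah})
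shows that $\pair{G(\varepsilon\,\cdot)}{f}$ is a linear combination of
functions $\varepsilon^{-d}\log^m\varepsilon$ with $d\ge N$. If $G$ is
convergent, this combination is $o(\varepsilon^{-\lambda})$ for some
$\lambda<N$, so it vanishes identically. Now set $\varepsilon=1$.
\end{proof}

\subsection{The axioms}\label{s22}

Fix the order $n\ge2$ and a closed subgroup $K$ of $\mathfrak S_n\times O(D)$,
acting on $E_n$ by permutations and orthogonal transformations of the points.
We assume that every amplitude lies in a finite dimensional $K$--stable
subspace of $\cO_n$. This is automatic for $K\subseteq\mathfrak S_n$, and it
holds for every $K$ in the three examples above.

\textbf{Renormalization maps} are linear maps $R_S:\cO_S\to\cD'(E_S)$,
$|S|\le n$, with the following properties. Maps for sets of equal size are
identified by the increasing bijection, and for $|S|=1$ we take the identity
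of $\R$.
\begin{itemize}
\item[$(r1)$] $R_n$ commutes with $K$.
\item[$(r2)$] $\sd R_SG\le\dd G$.
\item[$(r3)$] $R_S$ commutes with multiplication by polynomials.
\item[$(r4)$] Let $S=B\sqcup C$ with $B,C$ nonempty. Write a monomial as
$G=W\,G_B\,G_C$, where $W$ collects the factors joining $B$ to $C$. Then
$R_SG=W\cdot R_BG_B\cdot R_CG_C$ on the open set $U_{B,C}$ where
$x_j\ne x_k$ for all $j\in B$, $k\in C$.
\end{itemize}
The sets $U_{B,C}$ cover $E_S\setminus\{0\}$. Hence the restriction
$\Rd_SG\in\cT_S$ of $R_SG$ is determined by the maps of lower order. Iterating
$(r4)$ gives
\begin{equation}\label{restr}
(\Rd_SG)\big|_{F_S}=G .
\end{equation}

\textbf{Primary renormalization maps} are linear maps
$P_S:\cT_S\to\cD'(E_S)$ such that
\begin{itemize}
\item[$(p1)$] $P_Su$ extends $u$;
\item[$(p2)$] $\sd P_Su\le\sd u$;
\item[$(p3)$] $P_n$ commutes with $K$;
\item[$(p4)$] $P_S$ commutes with multiplication by polynomials.
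\end{itemize}
They \emph{determine} the renormalization maps $R_S$ if $R_S=P_S\Rd_S$ for
all $S$. Like the original theorem, ours starts from such a system.

In \cite{N09a} there is a fifth axiom. For $A\subseteq S$ put
$S/A=(S\setminus A)\cup\{\min A\}$. Forgetting points identifies $E_S$ with
$E_A\times E_{S/A}$, and we call the two variables $y$ and $z$. In the form
needed in Sect.~\ref{s33}, the axiom reads
\begin{itemize}
\item[$(p5)$] $P_S(c\otimes u)=c\otimes P_{S/A}u$ for $A\subsetneq S$,
$|A|\ge2$, $c\in\cD'_0$ on $E_A$ and $u\in\cT_{S/A}$.
\end{itemize}
The main theorem does not assume $(p5)$, but preserves it. Indeed, we shall
leave $P_n$ unchanged on distributions supported in the large diagonal. So
$(p5)$ survives whenever it holds, for this or any other choice of variables
transverse to a partial diagonal.

\subsection{Existence of primary renormalization maps}\label{s23}

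This subsection explains why the symmetry axiom was changed. Nothing in it is
used in the proofs of Sect.~\ref{s3}. We first show that the axioms printed in
\cite{N09a} cannot hold for $P_2$ and $P_3$ together, so that the existence
theorem \cite[Theorem~2.4]{N09a} needs the same correction. The use of a badly
approximable angle follows Meisters \cite{M71}.

\begin{Proposition}\label{nogo}
Let $P$ and $P_0$ satisfy $(p1)$, $(p2)$, $(p4)$ on $\R^M\times\R^L$ and on
$\R^L$, respectively, with $M,L\ge1$. Suppose that
$P(c\otimes u)=c\otimes P_0u$ for all $c\in\cD'_0$ on $\R^M$ and all $u$.
Then $P$ does not commute with $O(M+L)$.
\end{Proposition}

\begin{proof}
Suppose it does. Consider the rotations $\tau_t=e^{tX}$ generated by
$X=y^1\di_{z^\mu}-z^\mu\di_{y^1}$, and let $\alpha=2\pi\sqrt2$. The numbers
$ik/(e^{ik\alpha}-1)$, $k\ne0$, are $O(k^2)$, so they are the Fourier
coefficients of a distribution $h$ on the circle. The operator
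$Y=\int h(t)\tau_t\,dt$ satisfies $X=(\tau_\alpha-1)Y$. It commutes with
restriction to the complement of $0$ and does not increase the scaling degree.
Hence $[Y,P]$ has values in $\cD'_0$, and $[X,P]=(\tau_\alpha-1)[Y,P]$. It
follows that $\pair{[X,P]w}{1}=0$ for all $w$.

For $w=\di_{y^1}\delta\otimes u$ we have
$[X,P]w=-\delta\otimes[\di_{z^\mu},P_0]u$. Thus
$\pair{[\di_{z^\mu},P_0]u}{1}=0$ for all $u$ and $\mu$. Take
$u^\mu=z^\mu|z|^{-L}$, which has zero divergence away from $0$. By $(p2)$,
$P_0u^\mu$ is the locally integrable function $u^\mu$. So
$\sum_\mu[\di_{z^\mu},P_0]u^\mu$ is a nonzero multiple of $\delta$, a
contradiction.
\end{proof}

The hypotheses that we use, on the other hand, can be met. The construction
below combines the usual Hadamard cutoff (see e.g.\ \cite{BF00,EHP25}) with a
linear choice of finite part, as in \cite{C11}. It uses the known fact that
every $u\in\cT_S$ has an extension of the same scaling degree
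\cite[Theorems 5.2, 5.3]{BF00}.

\begin{Proposition}
For every $K$ there are maps satisfying $(p1)$--$(p4)$. For trivial $K$ there
are maps satisfying $(p1)$--$(p5)$.
\end{Proposition}

\begin{proof}
Extend $\lim_{\varepsilon\downarrow0}$ to a linear functional $\LIM$ on all
functions of $\varepsilon\in(0,1)$. Take a test function $\theta_S$ equal to
$1$ near $0$, and set
\[
\pair{P_Su}{f}=\LIM\ \pair{u}{(1-\theta_S(\cdot/\varepsilon))f}.
\]
Let $\bar u$ extend $u$ with the same scaling degree $s$. Then
$\pair{\bar u-P_Su}{f}=\LIM\pair{\bar u}{\theta_S(\cdot/\varepsilon)f}$. If
$f=O(|x|^k)$ with an integer $k\ge0$, $k>s-N$, the functions
$\varepsilon^{-k}\theta_S(x)f(\varepsilon x)$ form a bounded set of test
functions. By the Banach--Steinhaus theorem the last pairing then tends to
$0$. So $\bar u-P_Su$ is a combination of the $\delta^{(r)}$ with
$|r|\le s-N$. This proves that $P_Su$ is a distribution and gives $(p2)$.
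Properties $(p1)$ and $(p4)$ are immediate, and so is $(p3)$ if $\theta_n$ is
$K$--invariant.

Property $(p5)$ holds if $\theta_S(y,z)=\theta_{S/A}(z)$ near $y=0$. To arrange
this, let $S(x)$ consist of the smallest labels in the clusters of coinciding
points of $x$. Starting from $\theta_S=1$ for $|S|=1$, we choose $\theta_S$
inductively so that $\theta_S=\theta_{S(x)}$ near every $x$. For $x$ in the
large diagonal the right hand side is already defined. These local
prescriptions agree, since for a nearby point $x'$ of the large diagonal we
have $S(x)\subseteq S(x')$ and, by induction, $\theta_{S(x')}=\theta_{S(x)}$
near $x$. They equal $1$ near $0$ and vanish for large $x$, so a partition of
unity glues them into a test function. Near a point $x$ with $y=0$, both
$\theta_S$ and $\theta_{S/A}$ equal $\theta_{S(x)}$.
\end{proof}

\section{Anomalies and cohomologies}\label{s3}

\subsection{Cohomological equations and their exact solutions}\label{s31}

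The \textbf{primary renormalization cocycle} of a system is the family
\[
\gamma_{S,v}=[\di_v,P_S]\,\Rd_S:\ \cO_S\to\cD'_0,\qquad v\in E_S,
\]
which is linear in $v$. Its values are supported at $0$ by $(p1)$. In this
subsection we omit the subscript $S=\{1,\dots,n\}$ from $\gamma$ and $\Rd$.
Since $[\di_v,[\di_w,P_n]]$ is symmetric in $v,w$, the cocycle satisfies the
\emph{cohomological equations}
\begin{equation}\label{coh}
[\di_v,\gamma_w]-[\di_w,\gamma_v]
=[\di_w,P_n][\di_v,\Rd]-[\di_v,P_n][\di_w,\Rd].
\end{equation}
The axioms also give, for polynomials $p$ and $k\in K$,
\begin{equation}\label{side}
\gamma_v(pG)=p\,\gamma_vG,\qquad
\sd\gamma_vG\le\dd G+1,\qquad
k\gamma_vk^{-1}=\gamma_{kv}.
\end{equation}
Adding an \emph{exact solution} $[\di_v,Q]$ to $\gamma_v$ does not change the
left hand side of (\ref{coh}). We write $\Div H=\sum_\xi\di_{x^\xi}H^\xi$ for
a vector field with components $H^\xi\in\cO_n$.

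\begin{Theorem}\label{main}
Let primary renormalization maps $P_2,\dots,P_n$ determine $R_2,\dots,R_n$,
with cocycle $\gamma$ at order $n$. Let $\gamma'$ satisfy $(\ref{side})$, and
let
\[
\gamma'_v-\gamma_v=[\di_v,Q]
\]
for some linear map $Q:\cO_n\to\cD'_0$. Assume either that $\cO$ admits
scaling expansions or, for an arbitrary $\cO$, that
\begin{equation}\label{star}
\pair{Q\Div H}{1}=0\quad\text{whenever }\Div H\text{ is convergent.}
\end{equation}
Then there is a primary renormalization map $P'_n$ such that
$P_2,\dots,P_{n-1},P_n'$ determine renormalization maps
$R_2,\dots,R_{n-1},R'_n$ and have the cocycle $\gamma'$. It agrees with $P_n$
on distributions supported in the large diagonal.

Conversely, if a primary renormalization map $P'_n$ agrees with $P_n$ on these
distributions, its cocycle is $\gamma_v+[\di_v,Q]$ for some $Q$ satisfying
$(\ref{star})$.
\end{Theorem}

\begin{proof}
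Put $q(G)=\pair{QG}{1}$. Since a derivative of an element of $\cD'_0$ vanishes
on the constant $1$,
\begin{equation}\label{moment}
\pair{(\gamma'_v-\gamma_v)G}{1}=-q(\di_vG).
\end{equation}

\emph{Scaling expansions imply $(\ref{star})$.} Let $\Div H$ be convergent.
Split $H=H_++H_-$ by Lemma~\ref{split}$(a)$ with $\ell=N-1$. Then $\Div H_-$
is convergent by $(r2)$ and (\ref{restr}). Hence $\Div H_+$ is convergent too,
and it vanishes by Lemma~\ref{split}$(b)$. By (\ref{side}), $\gamma$ and
$\gamma'$ send the components of $H_-$ to elements of $\cD'_0$ of scaling
degree less than $N$, that is, to zero. So $q(\Div H)=q(\Div H_-)=0$ by
(\ref{moment}).

\emph{The functional.} Let $V\subset\cO_n\subset\cD'(F_n)$ be the span of all
$\di_vG$. Condition (\ref{star}) says that $q$ vanishes on $V\cap\cC_n$. So
there is a linear functional $q_0$ on $\cD'(F_n)$ equal to $q$ on $V$ and to
$0$ on $\cC_n$. Put
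\[
\tilde q(u)=q_0\Bigl(\int_Kku\,dk\Bigr),
\]
with the normalized Haar measure. This functional is $K$--invariant. It
vanishes on $\cC_n$, because averaging commutes with restriction and does not
increase the scaling degree. It equals $q$ on $V$, because $q|_V$ is
$K$--invariant by (\ref{side}) and (\ref{moment}), and the orbit of an element
of $V$ spans a finite dimensional subspace of $V$.

\emph{The counterterm.} For $u\in\cT_n$ define
\begin{equation}\label{counter}
Zu=\sum_r\frac{(-1)^{|r|}}{r!}\,\tilde q\bigl(x^ru|_{F_n}\bigr)\,\delta^{(r)},
\qquad\text{so that}\qquad
\pair{Zu}{p}=\tilde q\bigl(p\,u|_{F_n}\bigr)
\end{equation}
for every polynomial $p$. The terms with $|r|>\sd u-N$ vanish, since
$x^ru|_{F_n}$ is then convergent. Hence the sum is finite and
$\sd Zu\le\sd u$. The second formula shows that $Z$ commutes with polynomials
and with $K$, and that it kills distributions supported in the large diagonal.
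Therefore $P'_n=P_n+Z$ satisfies $(p1)$--$(p4)$, and
$R'_n=P_n'\Rd=R_n+Z\Rd$ satisfies $(r1)$--$(r4)$.

The cocycle of $P_n'$ is $\gamma_v+[\di_v,Z]\Rd$. By (\ref{restr}),
(\ref{moment}) and (\ref{side}),
\begin{align*}
\pair{[\di_v,Z]\Rd G}{p}
&=-\tilde q\bigl((\di_vp)G\bigr)-\tilde q(p\,\di_vG)
=-q\bigl(\di_v(pG)\bigr)\\
&=\pair{(\gamma'_v-\gamma_v)(pG)}{1}
=\pair{(\gamma'_v-\gamma_v)G}{p}.
\end{align*}
So this cocycle is $\gamma'$.

\emph{The converse.} The map $Z=P'_n-P_n$ has values in $\cD'_0$. It kills
every $u$ with $\sd u<N$, by $(p2)$, and every $u$ with $u|_{F_n}=0$, by
assumption. Hence it kills every $u$ whose restriction to $F_n$ is convergent.
By (\ref{restr}), $Q=Z\Rd$ vanishes on convergent amplitudes and
$Z[\di_v,\Rd]=0$. The latter gives $[\di_v,Z]\Rd=[\di_v,Q]$.
\end{proof}

\begin{Remark}\label{example}
For general $\cO$, condition (\ref{star}) cannot be dropped, even if $Q$
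commutes with polynomials and preserves the filtration. The reason is that
power counting may overestimate the singularity of an amplitude.

Take $D=1$, $n=3$ and trivial $K$, and write $x_{jk}=x_j-x_k$. Let $\sigma$ be
smooth on $\R\setminus\{0\}$, equal to $1$ on $(0,3]$ and to $0$ on
$[4,\infty)$, with $\sigma(-x)=1-\sigma(x)$. Let $\cO$ be generated by
$x^{\pm1}$, $\sigma$ and the derivatives of $\sigma$. Each $f\in\cO$ is given
by one Laurent polynomial on $(0,3)$, and by another on both $(-3,0)$ and
$(4,6)$. So in the region $2<x_{12},x_{23}<3$ every $G\in\cO_3$ is a rational
function whose homogeneous components have degrees $\ge-\dd G$. Let $q(G)$ be
the value of the component of degree $-2$ at a fixed point of this region. The
formula $\pair{QG}{p}=q(pG)$ defines a map $Q$ that commutes with polynomials
and satisfies $\sd QG\le\dd G$. Thus $\gamma'=\gamma+[\di,Q]$ obeys
(\ref{side}).

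Now let $G=\sigma(x_{12})\sigma(x_{23})\sigma(x_{31})/x_{12}$. It equals
$1/x_{12}$ in the above region, so $q(\di_{x_1}G)\ne0$. Near any nonzero
configuration close to the origin, one of $x_{12},x_{23},x_{31}$ is negative.
Hence $\Rd G$ vanishes near the origin, by $(r4)$. By $(p2)$, every cocycle
then vanishes on $G$, whereas $\gamma'$ does not, by (\ref{moment}).
\end{Remark}

\subsection{De Rham cohomologies of the dual module}\label{s32}

Let $\cO_n^\bullet$ be the space of linear functionals on $\cO_n$ that vanish
on all amplitudes of sufficiently low degree of divergence. Derivatives act on
it by $\di_v\Phi=-\Phi\circ\di_v$. Write $H^m(\cO_n)$ and
$H^m(\cO_n^\bullet)$ for the cohomologies of the complexes of differential
forms on $E_n$ with these coefficients. The following is
\cite[Theorem~3.4]{N09a}. The Euler homotopy is used there as well; we apply it
to all nonzero weights at once.

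\begin{Theorem}\label{dual}
For $\cO=\R[x,1/x^2]$ and $0\le m\le N$, the wedge pairing induces an
isomorphism $H^m(\cO_n^\bullet)\cong H^{N-m}(\cO_n)'$.
\end{Theorem}

\begin{proof}
The complex $\Omega$ of forms with coefficients in $\cO_n$ is the direct sum
of subcomplexes $\Omega_w$ of forms of weight $w\in\mathbb Z$ under dilations.
An amplitude has $\dd\le\ell$ exactly when its homogeneous components have
degrees $\ge-\ell$. So the wedge pairing identifies $m$--forms over
$\cO_n^\bullet$ with functionals on $(N-m)$--forms that vanish on $\Omega_w$
for all large $w$. Up to sign, the differential becomes the transpose of $d$.

Let $\pi$ be the projection onto $\Omega_0$, and let $\iota$ be contraction
with the Euler field. Put $h=\iota/w$ on $\Omega_w$ for $w\ne0$, and $h=0$ on
$\Omega_0$. Cartan's formula gives $dh+hd=1-\pi$. Both $h$ and $\pi$ preserve
weights, so their transposes act on the functionals just described. Thus
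$\Omega$ has the cohomology of $\Omega_0$, and the complex over
$\cO_n^\bullet$ has the cohomology of the full dual of $\Omega_0$. Taking the
dual commutes with taking cohomology.
\end{proof}

\subsection{Scalar form of the cohomological equations}\label{s33}

Here $\cO$ is arbitrary, $(p5)$ is assumed, and no symmetry is used. We follow
the plan of \cite[Sect.~3.3]{N09a}, with partitions into two blocks only. A
vector $v\in E_S$ also denotes its images in the spaces $E_{S'}$,
$S'\subseteq S$. For a monomial $G$ and $A\subseteq S$ write $G=G_A\,G^A$,
where $G_A$ collects the factors inside $A$. Let
\[
G^A_r(z)=\frac1{r!}\,\di_y^rG^A(y,z)\big|_{y=0}\ \in\ \cO_{S/A}
\]
be the Taylor coefficients of the remaining factors.

\begin{Lemma}\label{ward}
For every monomial $G\in\cO_S$,
\[
[\di_v,R_S]G=\sum_{A\subseteq S,\ |A|\ge2}T_A(G),\qquad
T_A(G)=\sum_r\gamma_{A,v}(y^rG_A)\otimes R_{S/A}G^A_r .
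\]
\end{Lemma}

\begin{proof}
The sums over $r$ are finite, since $\gamma_{A,v}(y^rG_A)=y^r\gamma_{A,v}G_A$.
We use induction on $|S|$; for $|S|=1$ both sides vanish. On $U_{B,C}$,
$(r4)$ and the Leibniz rule give
\[
[\di_v,R_S]G=W\cdot[\di_v,R_B]G_B\cdot R_CG_C
+W\cdot R_BG_B\cdot[\di_v,R_C]G_C .
\]
Insert the inductive hypothesis. In the term $W\cdot T_A(G_B)\cdot R_CG_C$,
$A\subseteq B$, we may replace $W$ by its Taylor series $\sum_sy^sW_s(z)$,
because $\gamma_{A,v}$ has values in $\cD'_0$. Moving $y^s$ inside
$\gamma_{A,v}$, we get
\[
\sum_{r,s}\gamma_{A,v}(y^{r+s}G_A)\otimes
\bigl(W_s\cdot R_{B/A}(G_B)^A_r\cdot R_CG_C\bigr).
\]
This equals $T_A(G)$ on $U_{B,C}$, by $(r4)$ for $S/A=(B/A)\sqcup C$ and the
identity $G^A_t=\sum_{r+s=t}W_s\,(G_B)^A_r\,G_C$. The case $A\subseteq C$ is
the same. If $A$ meets both $B$ and $C$, then $T_A(G)$ vanishes on $U_{B,C}$.
Since these sets cover $E_S\setminus\{0\}$, we obtain
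\begin{equation}\label{off}
[\di_v,\Rd_S]G=\sum_{A\subsetneq S,\ |A|\ge2}\ \sum_r
\gamma_{A,v}(y^rG_A)\otimes\Rd_{S/A}G^A_r .
\end{equation}
By $(p5)$, $P_S$ maps the right hand side to $\sum_{A\ne S}T_A(G)$. Finally,
$[\di_v,R_S]=\gamma_{S,v}+P_S[\di_v,\Rd_S]$ and $\gamma_{S,v}G=T_S(G)$.
\end{proof}

Put $\Gamma_{S,v}(G)=\pair{\gamma_{S,v}G}{1}$.

\begin{Theorem}\label{MC}
Let $S=\{1,\dots,n\}$. A family $\gamma'$ of maps $\cO_n\to\cD'_0$ commuting
with polynomials solves $(\ref{coh})$ if and only if the functionals
$\Gamma'_v(G)=\pair{\gamma'_vG}{1}$ satisfy, for all monomials $G$,
\begin{multline*}
\Gamma'_w(\di_vG)-\Gamma'_v(\di_wG)\\
=\sum_{A\subsetneq S,\ |A|\ge2}\ \sum_r
\Bigl(\Gamma_{S/A,v}(G^A_r)\,\Gamma_{A,w}(y^rG_A)
-\Gamma_{S/A,w}(G^A_r)\,\Gamma_{A,v}(y^rG_A)\Bigr).
\end{multline*}
\end{Theorem}

\begin{proof}
Both sides of (\ref{coh}) commute with polynomials and have values in
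$\cD'_0$. So they are equal if and only if their pairings with $1$ are equal.
The left hand side gives $-\Gamma'_w(\di_vG)+\Gamma'_v(\di_wG)$. By $(p5)$,
$[\di_w,P_S](c\otimes u)=c\otimes[\di_w,P_{S/A}]u$. Hence (\ref{off}) yields
\[
\pair{[\di_w,P_S][\di_v,\Rd_S]G}{1}
=\sum_{A,r}\Gamma_{S/A,w}(G_r^A)\,\Gamma_{A,v}(y^rG_A).
\]
Antisymmetrize in $v$ and $w$.
\end{proof}

This is the equation
$d\Gamma_n=\sum_m\Gamma_{n-m+1}\mathbin{\mathring\wedge}\Gamma_m$ of
\cite[Theorem~3.9]{N09a}, written in components. The printed sign corresponds
to letting derivatives act on functionals by plain transposition. With the
convention of Sect.~\ref{s32} the left hand side changes sign.

\subsection{Concluding remarks}

For rational propagators the results combine into a test. Let $\gamma'$ solve
(\ref{coh}) and (\ref{side}). Then $\Gamma'-\Gamma_n$ is a closed $1$--form
over $\cO_n^\bullet$. If it vanishes on $H^{N-1}(\cO_n)$, Theorem~\ref{dual}
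gives $\Gamma'_v-\Gamma_{n,v}=-q\circ\di_v$ with $q\in\cO_n^\bullet$. The
formula $\pair{QG}{p}=q(pG)$ then defines $Q$ with
$\gamma'_v-\gamma_v=[\di_v,Q]$, and by Theorem~\ref{main} the family $\gamma'$
comes from a renormalization. Conversely, by (\ref{moment}), the changes of
$P_n$ in Theorem~\ref{main} do not alter the values of $\Gamma_n$ on closed
$(N-1)$--forms. These values are therefore exactly the part of the anomaly
that neither the cohomological equations nor the renormalization freedom
account for.

\end{document}
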